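\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\sL}{(-\Delta)^s}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}_0^{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dzr}{\,\frac{dz\,dr}{r}}

\begin{document}

\title[A solvability criterion for a problem with nonlocal ``gradient square'']{A solvability criterion for the fractional Laplacian\\ with a nonlocal ``gradient square'' term}
\author{Claude}
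\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RN$, $N\ge2$, be a bounded Lipschitz domain and let $s\in(0,1)$. We study the problem
\[
\sL u=\mu(x)\,\mathbb{D}_s^2(u)+\lambda f(x)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\RN\setminus\Omega,
\]
where $\mathbb{D}_s^2$ is the nonlocal ``gradient square'', $\mu\in L^\infty(\Omega)$, and $f\in L^1(\Omega)$ has arbitrary sign. When $\mu$ is bounded below by a positive constant, we show that there is a threshold $\lambda^*\in[0,\infty]$ with a continuum of finite energy solutions for every $0<\lambda<\lambda^*$ and none for $\lambda>\lambda^*$. The threshold is comparable to the first eigenvalue of $\sL$ with weight $f$. This gives a necessary and sufficient condition on $f$ for solvability. We also characterize the data for which the problem is solvable, for small $\lambda$, for every bounded $\mu$. They include $L^{N/2s,\infty}(\Omega)$, which settles the critical case left open by Abdellaoui and Fern\'andez.
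\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

This paper is concerned with the set of data $f$ and parameters $\lambda>0$ for which the Dirichlet problem
\begin{equation}\tag{$P_\lambda$}\label{P}
\left\{\begin{aligned}
\sL u&=\mu(x)\,\mathbb{D}_s^2(u)+\lambda f(x),&&\text{in }\Omega,\\
u&=0,&&\text{in }\RN\setminus\Omega,
\end{aligned}\right.
\end{equation}
has a solution. Our standing assumption is
\begin{equation}\tag{$A$}\label{A}
\left\{\begin{aligned}
&\Omega\subset\RN,\ N\ge2,\text{ is a bounded domain with Lipschitz boundary},\\
&s\in(0,1),\\
&f\in L^1(\Omega)\text{ and }\mu\in L^\infty(\Omega).
\end{aligned}\right.
\end{equation}
Let $K(x)=a_{N,s}|x|^{-N-2s}$, with $a_{N,s}$ chosen so that $\sL$ has symbol $|\xi|^{2s}$. The two operators in \eqref{P} are
\[
\sL u(x)=\text{p.v.}\int_{\RN}(u(x)-u(y))K(x-y)\,dy,\qquad
\mathbb{D}_s^2(u)(x)=\frac12\int_{\RN}|u(x)-u(y)|^2K(x-y)\,dy.
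\]
We write $\E(u)=\int_{\RN}\mathbb{D}_s^2(u)\,dx$, we denote by $\E(u,v)$ the associated bilinear form, and $W_0^{s,2}(\Omega)$ is the space of functions in $W^{s,2}(\RN)$ that vanish outside $\Omega$.

Problem \eqref{P} was introduced by Abdellaoui and Fern\'andez \cite{AF}. Their main result \cite[Theorem 1.1]{AF} gives a H\"older continuous solution when $\partial\Omega$ is of class $\mathcal C^2$, $s\in(1/2,1)$, $f\in L^m(\Omega)$ with $m>N/2s$, and $\lambda$ is small. For $\mu\ge\mu_1>0$ they also showed that there is no solution for large $\lambda$ if $f^+\not\equiv0$, and that existence can fail for all $\lambda>0$ if $m<N/2s$. They left the case $m=N/2s$ open. Together with Leonori and Younes \cite{AFLY1}, they later extended the existence theory to all $s\in(0,1)$ and to other gradient terms, using the Calder\'on--Zygmund estimates of \cite{AFLY2}. To our knowledge, all the existence results for \eqref{P} require $f\in L^m(\Omega)$ with $m>N/2s$ and $\lambda$ small.

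Much more is known about the local equation
\begin{equation}\label{local}
-\Delta u=|\nabla u|^2+\lambda f.
\end{equation}
Small data in $L^{N/2}$ were treated by Ferone and Murat \cite{FM}. Hansson, Maz'ya and Verbitsky \cite{HMV}, and Jaye, Maz'ya and Verbitsky \cite{JMV}, related solvability to the form boundedness of $f$. Abdellaoui, Dall'Aglio and Peral \cite{ADP} described an infinite family of unbounded solutions. Two basic tools for \eqref{local} are the substitution $v=e^u$ and the comparison principle. Neither is at our disposal. The operator in \eqref{P} integrates $t-\mu t^2/2$, with $t=u(x)-u(y)$, against $K$, and this function of $t$ is not monotone. In particular, it is not clear that solvability for one value of $\lambda$ implies solvability for the smaller ones.

\begin{definition}\label{defsol}
A \emph{weak solution} to \eqref{P} is a function $u\in W_0^{s,2}(\Omega)$ such that
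\begin{equation}\label{weak}
\E(u,\phi)=\int_\Omega\big(\mu\,\mathbb{D}_s^2(u)+\lambda f\big)\phi\,dx,\qquad\forall\ \phi\in\Cc(\Omega).
\end{equation}
\end{definition}

This is the notion used in \cite{AF}. Indeed, for $u$ vanishing outside $\Omega$, the condition $\mathbb{D}_s^2(u)\in L^1(\Omega)$ imposed there amounts to $u\in W_0^{s,2}(\Omega)$. Moreover, \eqref{weak} extends by density to $\phi\in W_0^{s,2}(\Omega)\cap L^\infty(\Omega)$, a class that contains the test functions of \cite{AF}.

Our first result is stated in terms of the weighted first eigenvalue
\[
\Lambda(f):=\inf\Big\{\E(\phi):\ \phi\in\Cc(\Omega),\ \int_\Omega f\phi^2\,dx=1\Big\}\in[0,\infty],\qquad\inf\emptyset:=\infty.
\]

\begin{theorem}\label{T1}
Assume \eqref{A} and $\mu(x)\ge\mu_1>0$. There exists $\lambda^*\in[0,\infty]$ such that:
\begin{itemize}
\item[1)] For every $0<\lambda<\lambda^*$, the set of weak solutions to \eqref{P} has the cardinality of the continuum.
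\item[2)] For every $\lambda>\lambda^*$, \eqref{P} has no weak solution.
\item[3)] For a constant $c_0=c_0(N,s,\Omega)>0$,
\[
c_0\,\frac{\Lambda(f)}{\|\mu\|_\infty}\le\lambda^*\le\frac{\Lambda(f)}{\mu_1}.
\]
\end{itemize}
In particular, \eqref{P} has a weak solution for some $\lambda>0$ if and only if there is $C>0$ such that
\begin{equation}\label{semi}
\int_\Omega f\phi^2\,dx\le C\,\E(\phi),\qquad\forall\ \phi\in\Cc(\Omega).
\end{equation}
\end{theorem}

\begin{remark}$ $
\begin{itemize}
\item[a)] The upper bound for $\lambda^*$ is the computation in the proof of \cite[Theorem 1.2]{AF}. The new assertions are 1) and the lower bound. An exact variational formula for $\lambda^*$ is given in \eqref{formula}.
\item[b)] Condition \eqref{semi} is one-sided and allows cancellations between $f^+$ and $f^-$. For instance, $\lambda^*=\infty$ for every nonpositive $f\in L^1(\Omega)$.
\item[c)] No general statement is possible at $\lambda=\lambda^*$. In Section \ref{S7} we give, for $s<1/2$, explicit examples of both existence and non-existence.
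\item[d)] We do not claim that the solutions are continuous. For these data they need not even be bounded. If $0\in\Omega$ and $f=|x|^{-2s}$, every solution lies above the Green potential of $\lambda f$, which has a logarithmic singularity.
\end{itemize}
\end{remark}

Let us describe the proof. For $\mu\geq0$ the supersolutions to \eqref{P} form a convex set, so their existence can be decided by duality, in the spirit of Baras and Pierre \cite{BP}. The dual condition follows from \eqref{semi} through a weighted inequality for $\sL$, which we prove in Section \ref{S3}.

We then have to pass from a supersolution to a solution without comparison. We add to the supersolution many small spikes, whose size is critical for the capacity as in the work of Cioranescu and Murat \cite{CM}. The spikes convert part of the excess in the inequality into energy. A Baire category argument, of the kind used in convex integration \cite{DS}, then shows that a generic supersolution is a solution.

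Our second result allows $\mu$ to vanish or to change sign. For $h\in L^1(\Omega)$, let
\[
\|h\|_*:=\sup\Big\{\Big|\int_\Omega h\phi^2\,dx\Big|:\ \phi\in\Cc(\Omega),\ \E(\phi)\le1\Big\}.
\]

\begin{theorem}\label{T2}
Assume \eqref{A}. There are $c_1,C_1>0$, depending only on $N$, $s$ and $\Omega$, with the following property. If $\|f\|_*<\infty$ and $\lambda\|\mu\|_\infty\|f\|_*\le c_1$, then \eqref{P} has exactly one weak solution such that
\[
\|\mathbb{D}_s^2(u)\|_*^{1/2}\le C_1\lambda\|f\|_*.
\]
Conversely, if \eqref{P} is solvable for some $\lambda>0$ when $\mu\equiv1$, and for some $\lambda>0$ when $\mu\equiv-1$, then $\|f\|_*<\infty$.
\end{theorem}

The Sobolev inequality in Lorentz spaces, $\|\phi\|_{L^{2N/(N-2s),2}}^2\le C\E(\phi)$ (see \cite{FS}), and H\"older's inequality give $\|f\|_*\le C\|f\|_{L^{N/2s,\infty}}$. Hence the critical case of \cite{AF} has a positive answer.

\begin{cor}
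Assume \eqref{A} and $f\in L^{N/2s,\infty}(\Omega)$, for instance $f\in L^{N/2s}(\Omega)$. Then \eqref{P} has a weak solution whenever $\lambda\|\mu\|_\infty\|f\|_{L^{N/2s,\infty}}\le c(N,s,\Omega)$.
\end{cor}

The paper is organized as follows. Section \ref{S2} collects the tools. Section \ref{S3}, which does not involve \eqref{P}, contains the weighted inequality. Supersolutions are constructed in Section \ref{S4}. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S5} and \ref{S6}. Section \ref{S7} contains the examples at $\lambda=\lambda^*$ and some open problems.

\medbreak
\noindent\textbf{Notation.}
\begin{enumerate}
\item[1)] $X\lesssim Y$ means $X\le CY$, with $C$ depending only on $N$, $s$ and $\Omega$.
\item[2)] $\delta(x)=\operatorname{dist}(x,\RN\setminus\Omega)$, and $\langle v\rangle_B$ is the mean of $v$ over the ball $B$.
\item[3)] For a kernel $a$ and $r>0$, $a_r(x)=r^{-N}a(x/r)$.
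\item[4)] Integrals in $dz\,dr/r$ are taken over $\RN\times(0,\infty)$ unless otherwise stated.
\end{enumerate}

\section{Functional setting and useful tools}\label{S2}

To shorten the formulas we write $H=W_0^{s,2}(\Omega)$ and
\[
\Gamma(u,v)(x)=\frac12\int_{\RN}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dy,\qquad\Gamma(u)=\Gamma(u,u)=\mathbb{D}_s^2(u).
\]
The space $(H,\E)$ is a Hilbert space, compactly embedded in $L^2(\Omega)$, and $\Cc(\Omega)$ is dense in it \cite[Theorem 1.4.2.2]{Gr}. Let $\kappa(x)=\int_{\RN\setminus\Omega}K(x-y)\,dy$ for $x\in\Omega$. Since $\Omega$ is Lipschitz, $\delta^{-2s}\lesssim\kappa\lesssim\delta^{-2s}$. Splitting the double integral that defines $\E$, we get
\begin{equation}\label{basic}
\tfrac12\E(u)\le\int_\Omega\Gamma(u)\,dx\le\E(u),\qquad\int_\Omega\kappa u^2\,dx\le\E(u),\qquad\forall\ u\in H.
\end{equation}
We denote by $\dot H^s$ the space of $v\in L^{2N/(N-2s)}(\RN)$ with $\E(v)<\infty$, and by $I(x)=c_{N,s}|x|^{2s-N}$ the fundamental solution of $\sL$. If $h\in L^1(\Omega)$ defines a bounded functional on $H$, then $\G h\in H$ is the solution of $\sL\G h=h$ in $\Omega$. For $w\ge0$ we set
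\[
T_w(z,r)=\int_{\RN}\frac{w(y)}{(r+|z-y|)^{N+2s}}\,dy.
\]

\begin{lemma}\label{elem}$ $
\begin{itemize}
\item[1)] If $u\in H$ and $\phi\in\Cc(\Omega)$, then $|\E(u,\phi^2)|\le2\big(\int\Gamma(u)\phi^2\big)^{1/2}\E(\phi)^{1/2}$.
\item[2)] If $p\in H\cap L^\infty$ and $\phi\in\Cc(\Omega)$, then $\E(p^2,\phi)=2\E(p,p\phi)-2\int\Gamma(p)\phi$. Thus
\begin{equation}\label{square}
\sL(p^2)=2p\,\sL p-2\Gamma(p)\quad\text{in }\Omega,
\end{equation}
if $\sL p$ is bounded in $\Omega$, or if $p$ is continuous and $\sL p$ is a Radon measure in $\Omega$.
\item[3)] If $\chi$ is supported in a ball $B$ of radius $\ell$, $|\chi|+\ell|\nabla\chi|\lesssim1$ and $v\in\dot H^s$, then
\[
\E(\chi v)\lesssim\int_B\big(\Gamma(v)+\ell^{-2s}v^2\big)\lesssim\E(v).
\]
\item[4)] If $y\in B=B_r(z)$, then
\begin{equation}\label{point}
|v(y)|\lesssim\langle|v|\rangle_B+r^s\Gamma(v)(y)^{1/2},\qquad T_{v^2}(z,r)\lesssim\Gamma(v)(y)+r^{-2s}\langle|v|\rangle_B^2.
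\end{equation}
\item[5)] If $q\in L^\infty(\Omega)$ and $|q|\le M\kappa$, then $|\G q|\le M$.
\end{itemize}
\end{lemma}

\begin{proof}
Point 1) is the Cauchy--Schwarz inequality combined with $(\phi(x)+\phi(y))^2\le2\phi(x)^2+2\phi(y)^2$. Point 2) follows by expanding the integrands. In the last case of 2), $p\phi$ is approximated by mollification, both uniformly and in $H$.

For 3), use $\E(\chi v)\le2\int_B\Gamma(\chi v)$ and $\Gamma(\chi v)\lesssim v^2\Gamma(\chi)+\Gamma(v)$, and then the H\"older and Sobolev inequalities.

The first inequality in 4) follows by averaging $|v(y)|\le|v(x)|+|v(x)-v(y)|$ over $x\in B$. The second one follows from the first, from $v(x)^2\le2|v(x)-v(y)|^2+2v(y)^2$ and from $|x-y|\le r+|z-x|$.

For 5), let $\psi=(\G q-M)^+\in H$. Then $\E(\psi)+M\int\kappa\psi\le\E(\G q,\psi)\le M\int\kappa\psi$, so $\psi=0$. The same applies to $-q$.
\end{proof}

We call $a$ an \emph{atom} if $a\in\Cc(B_1(0))$, $\int a=0$ and $\|a\|_{\mathcal C^2}\le1$. The next lemma is a variant of the estimates of Stein \cite{St61} and Fefferman \cite{Fe} that compare $\Gamma^{1/2}$ with the Littlewood--Paley function $g_\lambda^*$.

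\begin{lemma}\label{LP}
Let $a$ be an atom, let $b$ be bounded with compact support in $\RN\times(0,\infty)$, and let
\[
Sb(x)=\iint a_r(x-z)\,b(z,r)\dzr.
\]
Then, for every $w\ge0$,
\[
\int_{\RN}w\,\Gamma(Sb)\,dx\lesssim\iint b^2\,T_w\dzr.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and translation invariance, it suffices to prove that
\[
\Gamma(Sb)(0)\lesssim\iint b^2\,(r+|z|)^{-N-2s}\dzr.
\]
For $j\in\mathbb Z$, let $b^j$ be the restriction of $b$ to $\{2^j\le r+|z|<2^{j+1}\}$. Put $u_j=Sb^j$ and $\beta_j^2=2^{-j(N+2s)}\iint(b^j)^2\dzr$. Since $|\hat a(\xi)|\lesssim\min\{|\xi|,|\xi|^{-1}\}$, Plancherel's theorem gives $\|u_j\|_{L^2}\lesssim2^{j(N/2+s)}\beta_j$. If $|y|<2^{j-1}$, only the values $r\ge2^{j-2}$ contribute to $u_j(y)$, and so
\[
|u_j(y)|+2^j|\nabla u_j(y)|\lesssim2^{js}\beta_j.
\]
We use the gradient bound when $i<j$, and the bounds on $\|u_j\|_{L^2}$ and $u_j(0)$ when $i\ge j$. This yields
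\[
\Big(\int_{2^{i-1}\le|y|<2^i}\frac{|u_j(y)-u_j(0)|^2}{|y|^{N+2s}}\,dy\Big)^{1/2}\lesssim2^{-\min\{s,1-s\}|i-j|}\beta_j.
\]
Summing in $j$ and applying Young's inequality for sequences, we obtain $\Gamma(Sb)(0)\lesssim\sum_j\beta_j^2$.
\end{proof}

Finally, we recall Carleson's lemma.

\begin{lemma}[{\cite[Chapter II, \S2]{St93}}]\label{Carleson}
Let $\sigma$ be a measure on $\RN\times(0,\infty)$ with $\sigma(B_R(x)\times(0,R))\le R^N$ for all $x$ and $R$. Then, for every continuous $F\ge0$,
\[
\iint F\,d\sigma\le C_N\int_{\RN}\ \sup_{|z-y|<r}F(z,r)\,dy.
\]
\end{lemma}

\section{A weighted inequality for the fractional Laplacian}\label{S3}

Let $\mathcal Z=\{\zeta\in\Cc(\Omega):\zeta\ge-1\}$. For $\zeta\in\mathcal Z$ we set $n=\zeta+2\ge1$ in $\RN$ and
\[
\mathcal I(\zeta)=\sup_{u\in H\setminus\{0\}}\frac{\E(u,\zeta)^2}{\int_{\RN}n\,\Gamma(u)\,dx}.
\]
The goal of this section is the following result.

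\begin{prop}\label{key}
There is $C_2=C_2(N,s,\Omega)$ such that $\E(\sqrt n)\le C_2\,\mathcal I(\zeta)$ for all $\zeta\in\mathcal Z$.
\end{prop}

\begin{remark}
For $s=1$ this is the dual representation of the Fisher information (compare \cite{DV}), and one simply takes $u=\log(n/2)$. In the nonlocal case that choice produces the term $n(x)\log^2(n(x)/n(y))$, which is too large when $n(x)\gg n(y)$. We build the test function scale by scale instead.
\end{remark}

\begin{lemma}\label{atomlem}
For every atom $a$ and every $\zeta\in\mathcal Z$,
\[
\iint\frac{|a_r*\sL\zeta(z)|^2}{T_n(z,r)}\dzr\lesssim\mathcal I(\zeta).
\]
\end{lemma}

\begin{proof}
Let $W$ be a compact subset of $\{0<r<\delta(z)\}$ and let $D$ be the integral over $W$. We apply Lemma \ref{LP} to the atom $a(-\,\cdot)$ and to $b=\one_W\,(a_r*\sL\zeta)/T_n$. The function $u=Sb$ belongs to $\Cc(\Omega)$ and satisfies $\E(u,\zeta)=D$ and $\int n\Gamma(u)\lesssim D$. Hence $D\lesssim\mathcal I(\zeta)$.

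It remains to consider the region $r\ge\delta(z)$, where $r+|z-y|\ge\delta(y)$ for all $y$. Since $a$ has mean zero, $|\sL a_r(x)|\lesssim r(r+|x|)^{-N-2s-1}$. By the Cauchy--Schwarz inequality,
\[
\frac{|a_r*\sL\zeta(z)|^2}{T_n(z,r)}\lesssim\int_\Omega\frac{\zeta(y)^2}{n(y)}\,\frac{r^2}{(r+|z-y|)^{N+2s+2}}\,dy.
\]
The integral over this region is therefore $\lesssim\int_\Omega\delta^{-2s}\zeta^2/n\lesssim\int_\Omega\kappa\zeta^2/n$.

Now take $u=\zeta/n\in\Cc(\Omega)$, for which
\[
u(x)-u(y)=\frac{2(\zeta(x)-\zeta(y))}{n(x)n(y)}.
\]
The integrand of $\E(u,\zeta)$ is nonnegative, so $\int_\Omega\kappa\zeta^2/n\le\E(u,\zeta)$. Since $n\ge1$, we also have $\int n\Gamma(u)\le2\E(u,\zeta)$. Thus $\E(u,\zeta)\le2\mathcal I(\zeta)$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{key}}]
Let $k(x)=c(1+|x|^2)^{-(N+3)/2}$ with $\int k=1$, and let $\psi=-\operatorname{div}(xk)$, so that $r\partial_rk_r=\psi_r$. Set
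\[
\varphi=\sqrt n,\qquad m(z,r)=k_r*n(z),\qquad Q(z,r)=|\psi_r*\zeta(z)|+r|\nabla\psi_r*\zeta(z)|.
\]
We have $\int\psi=0$ and $|\nabla k|+|\psi|+|\nabla\psi|\lesssim k$. Consequently
\begin{equation}\label{Qm}
Q+r|\nabla_zm|\lesssim m.
\end{equation}

\medbreak\noindent\textbf{Step 1:} $\displaystyle\iint r^{-4s}\frac{Q^2}{T_n}\dzr\lesssim\mathcal I(\zeta)$.
\smallbreak
We have $\psi=\Delta P$, where $P$ is a multiple of $(1+|x|^2)^{-(N+1)/2}$. Let $V=I*P$. Then $\psi=\sL\Delta V$ and $|\partial^\beta V(x)|\le C_\beta(1+|x|)^{2s-N-|\beta|}$. For large $|x|$, this bound follows by splitting $P$ smoothly at $|y|\sim|x|/4$, and differentiating $I$ in the inner part and $P$ in the outer part.

Take a dyadic partition of unity $\{\eta_j\}_{j\ge0}$ with $\eta_j\in\Cc(B_{2^j}(0))$. Then $\Delta(\eta_jV)=2^{-j(2-2s)}(A^j)_{2^j}$, where the functions $A^j\in\Cc(B_1(0))$ have mean zero and are bounded in $\mathcal C^3$. Hence
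\begin{align*}
r^{-2s}\psi_r*\zeta&=\sum_{j\ge0}2^{-j(2-2s)}(A^j)_{2^jr}*\sL\zeta,\\
r^{1-2s}\partial_i\psi_r*\zeta&=\sum_{j\ge0}2^{-j(3-2s)}(\partial_iA^j)_{2^jr}*\sL\zeta.
\end{align*}
Since $T_n(z,r)\ge T_n(z,2^jr)$, Step 1 follows from Minkowski's inequality and Lemma \ref{atomlem}.

\medbreak\noindent\textbf{Step 2:} $\displaystyle\E(\varphi)\lesssim\iint r^{-2s}\frac{Q^2}{m}\dzr$.
\smallbreak
Let $d(z,r)=r\partial_r\sqrt m=\psi_r*\zeta/(2\sqrt m)$. By \eqref{Qm}, $|d|+r|\nabla_zd|\lesssim Q/\sqrt m$. Moreover $\varphi-\sqrt2=-\int_0^\infty d(\cdot,r)\,dr/r$, as an improper integral in $L^2(\RN)$. The Cauchy--Schwarz inequality gives, for the Fourier transform in $z$,
\[
|\xi|^{2s}\Big(\int_0^\infty|\hat d(\xi,r)|\frac{dr}r\Big)^2\le\int_0^\infty\frac{(r|\xi|)^{2s}}{1+r^2|\xi|^2}\frac{dr}r\ \int_0^\infty r^{-2s}(1+r^2|\xi|^2)|\hat d(\xi,r)|^2\frac{dr}r.
\]
The first factor on the right is a finite constant. We integrate in $\xi$ to conclude.

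\medbreak\noindent\textbf{Step 3:} \textit{Let $\mathcal B_\eps=\{(z,r):r^{-2s}m\le\eps T_n\}$. For every $R\ge2$ there is $\eps=\eps(R,N,s)>0$ such that}
\[
\iint_{\mathcal B_\eps}r^{-2s}m\dzr\lesssim R^{-\min\{2s,1\}}\,\E(\varphi).
\]
By \eqref{point}, $T_n(z,r)\le C_3\big(\Gamma(\varphi)(z)+r^{-2s}m(z,r)\big)$. Hence the set
\[
\mathcal R=\{(z,r):T_n(z,r)\le2C_3\Gamma(\varphi)(z)\}
\]
contains $\mathcal B_{\eps_0}$, where $\eps_0=1/(2C_3)$. It is also stable under increasing $r$. Since $\int_\rho^\infty r^{-2s}k_r(y)\,dr/r\lesssim(\rho+|y|)^{-N-2s}$, we have
\[
\int_\rho^\infty r^{-2s}m(z,r)\frac{dr}r\lesssim T_n(z,\rho)\lesssim\Gamma(\varphi)(z),\qquad\forall\ (z,\rho)\in\mathcal R.
\]
Therefore
\begin{equation}\label{Rbound}
\iint_{\mathcal R}r^{-2s}m\dzr\lesssim\E(\varphi).
\end{equation}
If $|y-z|\ge Rr$, then $k_r(z-y)\lesssim R^{-3}k_{Rr}(z-y)$. If $|y-z|<Rr$, then
\[
k_r(z-y)\lesssim\int_{|x-y|<r/R}k_r(z-x)\,k_{r/R}(x-y)\,dx.
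\]
Multiplying by $n(y)$ and integrating, we get
\begin{equation}\label{split}
m(z,r)\lesssim R^{-3}m(z,Rr)+\int_{|x-z|<2Rr}k_r(z-x)\,m(x,r/R)\,dx.
\end{equation}
For $|x-z|<2Rr$, a comparison of the kernels gives $m(x,r/R)\le C_R\,m(z,r)$ and $T_n(z,r)\le C_R\,T_n(x,r/R)$. So, if $\eps$ is small in terms of $R$ and $(z,r)\in\mathcal B_\eps$, then all these points $(x,r/R)$ belong to $\mathcal B_{\eps_0}\subset\mathcal R$, and $(z,Rr)\in\mathcal R$ as well. We multiply \eqref{split} by $r^{-2s}$, integrate over $\mathcal B_\eps$ and rescale $r$ in each term. This gives
\[
\iint_{\mathcal B_\eps}r^{-2s}m\dzr\lesssim\big(R^{2s-3}+R^{-2s}\big)\iint_{\mathcal R}r^{-2s}m\dzr,
\]
and Step 3 follows from \eqref{Rbound}.

\medbreak\noindent\textbf{Conclusion.} On $\mathcal B_\eps$ we have $r^{-2s}Q^2/m\lesssim r^{-2s}m$ by \eqref{Qm}. Outside $\mathcal B_\eps$ we have $r^{-2s}Q^2/m\le\eps^{-1}r^{-4s}Q^2/T_n$. The three steps give
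\[
\E(\varphi)\lesssim\eps(R)^{-1}\,\mathcal I(\zeta)+R^{-\min\{2s,1\}}\E(\varphi).
\]
Since $\varphi-\sqrt2\in\Cc(\Omega)$, the energy $\E(\varphi)$ is finite, and the last term is absorbed for $R$ large.
\end{proof}

\section{Existence of supersolutions}\label{S4}

In this section and the next one we assume \eqref{A} and $\mu\ge\mu_1>0$.

\begin{definition}
Let $\lambda\ge0$. We call $u\in H$ a \emph{supersolution} to \eqref{P} if the distribution
\[
\nu_\lambda(u):=\sL u-\mu\Gamma(u)-\lambda f
\]
is a nonnegative \emph{finite} measure in $\Omega$. It is \emph{strict} if $\nu_\lambda(u)\ge\eps(1+\Gamma(u))$ for some $\eps>0$. We define
\[
\lambda^*:=\sup\{\lambda\ge0:\ \eqref{P}\text{ has a supersolution}\}.
\]
\end{definition}

Note that $u=0$ is a supersolution for $\lambda=0$. For $\zeta\in\mathcal Z$, let
\[
J(\zeta)=\sup_{u\in H}\Big\{\E(u,\zeta)-\int_\Omega\mu\,(\zeta+2)\,\Gamma(u)\,dx\Big\}.
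\]

\begin{lemma}\label{dual}
Problem \eqref{P} has a supersolution if and only if $J(\zeta)-\lambda\int_\Omega f\zeta$ is bounded below on $\mathcal Z$. Thus
\begin{equation}\label{formula}
\lambda^*=\sup\Big\{\lambda\ge0:\ \inf_{\zeta\in\mathcal Z}\Big(J(\zeta)-\lambda\int_\Omega f\zeta\,dx\Big)>-\infty\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(u,\zeta)=\langle\nu_\lambda(u),\zeta\rangle-2\int_\Omega\mu\Gamma(u)$, so that $\sup_uF(u,\zeta)=J(\zeta)-\lambda\int f\zeta$. If $u$ is a supersolution, then $F(u,\zeta)\ge-\nu_\lambda(u)(\Omega)-2\int_\Omega\mu\Gamma(u)$ for all $\zeta\in\mathcal Z$.

For the converse we use the standard minimax argument \cite{Fan}. Assume that $\sup_uF(u,\zeta)>-R$ for all $\zeta\in\mathcal Z$. The function $F$ is affine in $\zeta$, and concave and continuous in $u$. Since $\mu(\zeta+2)\ge\mu_1$, \eqref{basic} shows that the sets $C_\zeta=\{u\in H:F(u,\zeta)\ge-R\}$ are weakly compact.

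Suppose that $C_{\zeta_1}\cap\dots\cap C_{\zeta_l}=\emptyset$. Then the convex set
\[
\{t\in\R^l:\ \text{there is }u\in H\text{ with }t_i\le F(u,\zeta_i)+R\text{ for all }i\}
\]
does not meet $[0,\infty)^l$. Separating these two sets, we find a convex combination $\zeta$ of the $\zeta_i$ with $F(u,\zeta)\le-R$ for all $u$, which is a contradiction.

Hence some $u$ belongs to all the $C_\zeta$. It satisfies $\langle\nu_\lambda(u),\zeta\rangle\ge-R$ for all $\zeta\in\mathcal Z$. Taking large multiples of $\zeta\ge0$, we get $\nu_\lambda(u)\ge0$. Taking $-1\le\zeta\le0$, we get $\nu_\lambda(u)(\Omega)\le R$.
\end{proof}

\begin{prop}\label{bounds}
We have $\displaystyle\frac{\Lambda(f)}{36\,C_2\|\mu\|_\infty}\le\lambda^*\le\frac{\Lambda(f)}{\mu_1}$.
\end{prop}

\begin{proof}
Let $u$ be a supersolution, $\phi\in\Cc(\Omega)$ and $X=\int\Gamma(u)\phi^2$. As in \cite{AF}, Lemma \ref{elem}, 1) gives
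\[
\lambda\int_\Omega f\phi^2\le2\sqrt{X\E(\phi)}-\mu_1X\le\frac{\E(\phi)}{\mu_1}.
\]
This proves the upper bound.

For the lower bound we may assume $\Lambda(f)>0$. Let $\zeta\in\mathcal Z$, $n=\zeta+2$ and $\phi=\zeta/\sqrt n\in\Cc(\Omega)$. The map $t\mapsto t-2/t$ is $3$-Lipschitz on $[1,\infty)$ and sends $\sqrt n$ to $\phi$. Also $J(\zeta)\ge\mathcal I(\zeta)/(4\|\mu\|_\infty)$. By Proposition \ref{key},
\[
\E(\phi)\le9\,\E(\sqrt n)\le36\,C_2\|\mu\|_\infty J(\zeta).
\]
Since $|\zeta-\phi^2|=2|\zeta|/n\le2$, it follows that
\[
\int_\Omega f\zeta\le\frac{36\,C_2\|\mu\|_\infty}{\Lambda(f)}\,J(\zeta)+2\|f\|_{L^1(\Omega)}.
\]
As $J\ge0$, the lower bound follows from \eqref{formula}.
\end{proof}

\begin{lemma}\label{strict}
If $\lambda=0$ or $0<\lambda<\lambda^*$, then \eqref{P} has a strict supersolution.
\end{lemma}

\begin{proof}
The function $p=\G1$ is bounded, by Lemma \ref{elem}, 5). Let $\beta=1/(4\|p\|_\infty)$ and $v=\alpha(p-\beta p^2)$. By \eqref{square},
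\[
\sL v=\alpha(1-2\beta p)+2\alpha\beta\,\Gamma(p)\ge\tfrac\alpha2+2\alpha\beta\,\Gamma(p),\qquad\Gamma(v)\le4\alpha^2\Gamma(p).
\]
So $v$ is a strict supersolution for $\lambda=0$ if $\alpha>0$ is small.

Next, for $u,v\in H$ and $t\in(0,1)$, we have the identity
\begin{equation}\label{convex}
\nu_{(1-t)\lambda'+t\lambda''}\big((1-t)u+tv\big)=(1-t)\nu_{\lambda'}(u)+t\nu_{\lambda''}(v)+t(1-t)\mu\,\Gamma(u-v),
\end{equation}
and the inequality $\Gamma((1-t)u+tv)\le2\Gamma(v)+2\Gamma(u-v)$. Thus, if $u$ is a supersolution and $v$ is a strict one, the convex combination is strict. It suffices to combine the function $v$ above with a supersolution for some $\lambda'>\lambda$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Replacing $(u,\mu,\lambda)$ by $(\|\mu\|_\infty u,\ \mu/\|\mu\|_\infty,\ \|\mu\|_\infty\lambda)$, we assume in this section that $\|\mu\|_\infty=1$.

\subsection{Perturbation of supersolutions}
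We say that a measure $\sigma$ is \emph{regular} if it is finite, nonnegative, nonzero, compactly supported in $\Omega$, and $I*\sigma$ is uniformly continuous. For $d>0$ we split $I=I^d+I_d$, where $I^d=\min\{I,c_{N,s}d^{2s-N}\}$ is bounded and Lipschitz, and $0\le I_d\le I\one_{B_d(0)}$.

\begin{lemma}\label{regular}
If $u$ is a supersolution and $\nu=\nu_\lambda(u)\ne0$, then there is a regular measure $\sigma\le\nu$.
\end{lemma}

\begin{proof}
We first show that $I*\nu<\infty$ $\nu$-almost everywhere. Let $\nu_j$ be mollifications of $\nu$, let $V_j=I*\nu_j$, and let $\chi\in\Cc(\Omega)$ with $0\le\chi\le1$. For $t>0$,
\[
\E(\min\{V_j,t\})\le\int\min\{V_j,t\}\,\nu_j\le t\,\nu(\Omega).
\]
By Lemma \ref{elem}, 3), the function $\phi=\chi\min\{V_j/t,1\}$ satisfies $\E(\phi)\le C/t$. Since $0\le\phi\le1$, we deduce that
\[
\int\phi\,d\nu\le\E(u,\phi)+\lambda\int|f|\phi\longrightarrow0\qquad\text{as }t\to\infty,\text{ uniformly in }j.
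\]
As $\liminf V_j\ge I*\nu$ everywhere, Fatou's lemma gives $\int_{\{I*\nu=\infty\}}\chi\,d\nu=0$.

The rest is the classical continuity principle \cite{La}. By Egorov's theorem, there is a compact set $Z\subset\Omega$ with $\nu(Z)>0$ on which $(I\one_{B_d(0)})*\nu\to0$ uniformly as $d\to0$. Let $\sigma=\nu|_Z$. If $x'\in Z$ is a point nearest to $x$, then $|x'-y|\le2|x-y|$ for all $y\in Z$. Hence $I_d*\sigma\to0$ uniformly in $\RN$. So $I*\sigma$ is the uniform limit of the Lipschitz functions $I^d*\sigma$.
\end{proof}

We now construct the profile of the spikes. Let $\omega(x)=c(1+|x|)^{-N-2s}$ with $\int\omega=1$.

\begin{lemma}\label{profile}
There is $c_2=c_2(N,s)>0$ such that, for every small $\alpha>0$, there exists $\Psi\in\Cc(B_1(0))$ with $0\le\Psi\le1$ and
\[
\sL\Psi-4\Gamma(\Psi)\ge-\alpha\omega\ \text{ in }\RN,\qquad\frac12\iint_{B_1(0)\times B_1(0)}|\Psi(x)-\Psi(y)|^2K(x-y)\,dx\,dy\ge c_2\alpha.
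\]
\end{lemma}

\begin{proof}
Let $U$ be the Riesz potential of a nonzero, nonnegative function in $\Cc(\RN)$, normalized so that $U\le1/2$. Then $\sL U\ge0$ and $|\partial^\beta U(x)|\le C_\beta|x|^{2s-N-|\beta|}$. Fix $\chi\in\Cc(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}(0)$. For small $\tau>0$, let $p=\chi\,U(\cdot/\tau)$.

Both $\|(1-\chi)U(\cdot/\tau)\|_{\mathcal C^2}$ and $\|p\|_{L^1}$ are $O(\tau^{N-2s})$. Using the first bound for $|x|\le2$ and the second one for $|x|>2$, we get $\sL p\ge-\alpha\omega$ with $\alpha=C\tau^{N-2s}$.

Let $\Psi=\frac14(p-p^2/2)$. The increments of $\Psi$ lie between $1/8$ and $1/4$ times those of $p$. By \eqref{square},
\[
\sL\Psi=\tfrac14(1-p)\sL p+\tfrac14\Gamma(p)\ge-\alpha\omega+4\Gamma(\Psi).
\]
Finally, $U$ is nonconstant on some ball $B_{R_0}(0)$. By scaling, the part of the double integral over $B_{\tau R_0}(0)\times B_{\tau R_0}(0)$ is at least $c\tau^{N-2s}$.
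\end{proof}

The next proposition is the main step. It is essential that the gain of energy does not depend on $\eps$.

\begin{prop}\label{perturb}
Let $u\in H$, let $\eps>0$ and let $\sigma$ be a regular measure. There is a sequence $\{w_j\}\subset H$, supported in a fixed compact subset of $\Omega$, such that $w_j\to0$ in $L^2(\Omega)$, $\E(w_j)\ge\frac{c_2}{10}\sigma(\Omega)$, and
\begin{equation}\label{goal}
\sL w_j-|\Gamma(u+w_j)-\Gamma(u)|\ge-\sigma-\eps(1+\Gamma(u))\quad\text{in }\Omega.
\end{equation}
\end{prop}

\begin{proof}
Let $A=2+4/\eps$. Fix a compact set $Z\subset\Omega$ whose interior contains the support of $\sigma$. Fix also $\chi\in\Cc(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $Z$. For each small $\eta>0$ we construct $w=w'+w''$, supported in the support of $\chi$, which satisfies \eqref{goal}, the energy bound and $\|w\|_{L^2}=O(\eta)$.

Let $g$ be a mollification of $\sigma/4$, supported in the interior of $Z$, with $\|I*(g-\sigma/4)\|_\infty\le\eta$. Take $\alpha\le\eta$ and $\Psi$ as in Lemma \ref{profile}. There is a constant $C_\Psi$ such that $\Gamma(\Psi)\le C_\Psi\,\omega$.

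\medbreak\noindent\textbf{Step 1:} \textit{The cross terms.}
\smallbreak
For $\rho>0$, write $\Gamma=\Gamma^{<}+\Gamma^{>}$ according to whether $|x-y|<\rho$ or $|x-y|\ge\rho$, and let
\[
E=\{x\in\Omega:\Gamma^<(u)(x)>\eps/4\}.
\]
Then $|E|\to0$ as $\rho\to0$. For any $w'\in H$ we have $\Gamma^>(w')\le C_\rho\big((w')^2+\|w'\|_{L^2}^2\big)$. The first inequality in \eqref{point}, applied with a small $r$, then gives
\[
\tfrac4\eps\Gamma^>(w')\le\Gamma(w')+C_{\rho,\eps}\|w'\|_{L^2}^2.
\]
Assume that
\begin{equation}\label{smallL2}
C_{\rho,\eps}\|w'\|_{L^2}^2\le\eps/4.
\end{equation}
Then, in $\Omega\setminus E$,
\[
2|\Gamma(u,w')|\le\Gamma^<(u)+\Gamma(w')+\tfrac\eps4\Gamma(u)+\tfrac4\eps\Gamma^>(w')\le\tfrac\eps2+\tfrac\eps4\Gamma(u)+2\Gamma(w').
\]
For $v=w'$ in $E$, and for $v=w''$ in all of $\Omega$, we use $2|\Gamma(u,v)|\le\frac\eps4\Gamma(u)+\frac4\eps\Gamma(v)$. Since $\Gamma(w)\le2\Gamma(w')+2\Gamma(w'')$, we conclude that, for any $w''\in H$,
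\begin{equation}\label{cross}
|\Gamma(u+w)-\Gamma(u)|\le(4+A\one_E)\Gamma(w')+A\,\Gamma(w'')+\tfrac\eps2(1+\Gamma(u))\quad\text{in }\Omega.
\end{equation}

\medbreak\noindent\textbf{Step 2:} \textit{The spikes.}
\smallbreak
Let $\theta=|E|^{1/2}+\rho$, and let $O$ be the set where the centered maximal function of $\one_E$ exceeds $\theta$. By the weak $(1,1)$ inequality, $|O|\lesssim\theta$.

Take a grid of cubes $Q$ of side $\ell$ and put $g_Q=\int_Qg$. We keep only the cubes such that $g_Q>0$ and the concentric cube $\frac12Q$ is not contained in $O$. The discarded cubes carry a mass of $g$ of at most $2^N\|g\|_\infty|O|$. For each retained cube, choose $x_Q\in\frac12Q\setminus O$ and define $r_Q$ and $\Psi^Q$ by
\[
\alpha\,r_Q^{N-2s}=g_Q,\qquad\Psi^Q(x)=\Psi\Big(\frac{x-x_Q}{r_Q}\Big).
\]
Let $w'=\sum_Q\Psi^Q$. Since $r_Q\le(\|g\|_\infty\ell^N/\alpha)^{1/(N-2s)}$, we have $\max r_Q/\ell\to0$ and $\sum r_Q^N\to0$ as $\ell\to0$, uniformly in $\rho$. We can thus choose $\ell=\ell(\rho)\le\rho$ so small that $B_{r_Q}(x_Q)\subset Q\subset Z$ for all $Q$ and \eqref{smallL2} holds. From now on, $o(1)$ refers to $\rho\to0$ with $\eta$ fixed.

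The balls $B_{r_Q}(x_Q)$ are disjoint. Hence, by scaling,
\begin{equation}\label{energy}
\E(w')\ge c_2\sum_Qg_Q=\tfrac{c_2}4\sigma(\Omega)-o(1),\qquad\|w'\|_{L^2}=o(1).
\end{equation}
The functions $\Psi^Q$ are nonnegative and have disjoint supports, so $\Gamma(\Psi^Q,\Psi^{Q'})\le0$ for $Q\ne Q'$. Therefore $\Gamma(w')\le\sum\Gamma(\Psi^Q)$ and, with $B=AC_\Psi/\alpha$,
\[
\sL w'-(4+A\one_E)\Gamma(w')\ge-\sum_Qe_Q,\qquad e_Q:=g_Q\,(1+B\one_E)\,\omega_{r_Q}(\cdot-x_Q).
\]
We have
\begin{equation}\label{tails}
e_Q(y)\lesssim(1+B)\,\alpha\,r_Q^N|y-x_Q|^{-N-2s}.
\end{equation}
Hence $\sum e_Q\to0$ outside $Z$, both uniformly and in $L^1$. Setting $e=\one_Z\sum e_Q$, we obtain for small $\rho$
\begin{equation}\label{first}
\sL w'-(4+A\one_E)\Gamma(w')\ge-e-\eps/4.
\end{equation}

\medbreak\noindent\textbf{Step 3:} \textit{We have $\int e=\sigma(\Omega)/4+o(1)$ and $\limsup_{\rho\to0}\|I*(e-g)\|_\infty\lesssim\alpha$.}
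\smallbreak
Since $\omega$ is radially decreasing and $x_Q\notin O$, we have $\int_E\omega_{r_Q}(y-x_Q)\,dy\le\theta$. Thus each $e_Q$ has mass $g_Q(1+o(1))$ and concentrates at $x_Q$, uniformly in $Q$. It follows that $\int(e-g)\xi\to0$, uniformly for $\xi$ in bounded subsets of $W^{1,\infty}(\RN)$. This proves the first assertion. It also shows that $\|I^d*(e-g)\|_\infty=o(1)$ for each $d>0$.

Clearly $I_d*g\lesssim\|g\|_\infty d^{2s}$. To estimate $I_d*e(x)$, we divide the cubes into three groups.
\begin{itemize}
\item[i)] The cubes with $|x-x_Q|\ge2d$ contribute $o(1)$, by \eqref{tails}.
\item[ii)] For the cubes with $\ell\le|x-x_Q|<2d$ we use $I*\omega_r(y)\lesssim|y|^{2s-N}$. Their contribution is
\[
\lesssim(1+B)\sum g_Q|x-x_Q|^{2s-N}\lesssim(1+B)\|g\|_\infty d^{2s}.
\]
\item[iii)] There are at most $3^N$ cubes with $|x-x_Q|<\ell$. From $\|I*h\|_\infty\lesssim\|h\|_{L^1}^{2s/N}\|h\|_\infty^{1-2s/N}$ we get, for each of them,
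\[
I*e_Q\lesssim g_Q\,r_Q^{2s-N}(1+B\theta^{2s/N})=\alpha(1+o(1)).
\]
\end{itemize}
These bounds are uniform in $x$. We let $\rho\to0$ and then $d\to0$.

\medbreak\noindent\textbf{Step 4:} \textit{The correction.}
\smallbreak
We now fix $\rho$ so small that the signed measure $\gamma=2e-\sigma/2$, which is supported in $Z$, satisfies
\[
\|I*\gamma\|_\infty\lesssim\eta,\qquad|\gamma|(Z)\le2\sigma(\Omega).
\]
We also require $\|w'\|_{L^2}\le\eta$ and $\E(w')\ge\frac{2c_2}9\sigma(\Omega)$, as \eqref{energy} allows. The potential $I*\gamma$ is continuous and has finite energy. Hence $p=\chi\,(I*\gamma)$ is continuous and belongs to $H$, and
\[
\sL p=\gamma-q,\qquad q:=\sL\big((1-\chi)\,I*\gamma\big).
\]
The function $(1-\chi)I*\gamma$ is bounded in $\mathcal C^3(\RN)$ independently of $\eta$, and it is $O(\eta)$ in $L^\infty$. By interpolation, $\|q\|_\infty\to0$ as $\eta\to0$. So, for $\eta$ small, $\|q\|_\infty\le\eps/6$ and $\|p\|_\infty\le1/(8A)$.

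Let $w''=p-2Ap^2$. Then $\frac12\le1-4Ap\le\frac32$ and $\Gamma(w'')\le4\Gamma(p)$. By \eqref{square},
\begin{equation}\label{second}
\sL w''=(1-4Ap)(\gamma-q)+4A\,\Gamma(p)\ge e-\sigma-\eps/4+A\,\Gamma(w'').
\end{equation}
Adding \eqref{first} and \eqref{second} and using \eqref{cross}, we obtain \eqref{goal} for $w=w'+w''$.

Finally, $\|w''\|_\infty=O(\eta)$ and $\E(w'')\le4\E(p)=4\int p\,d\gamma-4\int pq=O(\eta)$. Hence $\|w\|_{L^2}=O(\eta)$ and, for $\eta$ small,
\[
\E(w)\ge\tfrac12\E(w')-\E(w'')\ge\tfrac{c_2}{10}\sigma(\Omega).\qedhere
\]
\end{proof}

\subsection{The category argument}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Weak solutions are supersolutions, so 2) holds by the definition of $\lambda^*$. Point 3) is Proposition \ref{bounds}. The last assertion follows from 1)--3), because \eqref{semi} means that $\Lambda(f)>0$. It remains to prove 1).

Let $0<\lambda<\lambda^*$, and let $u_0$ be a strict supersolution, given by Lemma \ref{strict}. For $u\in H$ with $\nu_\lambda(u)\ge0$, define
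\[
M(u)=\nu_\lambda(u)(\Omega)+\int_\Omega\mu\Gamma(u)=\sup\Big\{\E(u,\phi)-\lambda\int_\Omega f\phi:\ \phi\in\Cc(\Omega),\ 0\le\phi\le1\Big\}.
\]
The supremum is the limit along any sequence of cut-off functions $\phi_i$ that are eventually equal to $1$ on each compact subset of $\Omega$. Since $\sL\phi_i\to\kappa$ locally uniformly in $\Omega$, we have
\begin{equation}\label{mass}
M(u+w)=M(u)+\int_\Omega\kappa w
\end{equation}
whenever $w$ has compact support in $\Omega$ and both $\nu_\lambda(u)$ and $\nu_\lambda(u+w)$ are nonnegative. Let
\[
X=\{u\in H:\ \nu_\lambda(u)\ge0,\ M(u)\le M(u_0)+1\}.
\]
This set is convex by \eqref{convex}, and bounded in $H$ by \eqref{basic}. It is weakly closed, because $M$ and the functionals $u\mapsto\int\mu\Gamma(u)\phi$, $\phi\ge0$, are weakly lower semicontinuous. So $X$ is a compact metric space for the $L^2$ distance. The function $\E$ is lower semicontinuous on $X$. By Baire's theorem, its points of continuity form a dense $G_\delta$ subset $X'$ of $X$.

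\medbreak\noindent\textbf{Claim:} \textit{Every $u\in X'$ is a weak solution.}
\smallbreak
If not, Lemma \ref{regular} gives a regular measure $\sigma$ with $2\sigma\le\nu_\lambda(u)$. For $0<t\le1/2$, let $u_t=(1-t)u+tu_0$. By \eqref{convex} and the strictness of $u_0$, there is $\eps>0$, depending on $t$, such that
\[
\nu_\lambda(u_t)\ge\sigma+\eps(1+\Gamma(u_t)).
\]
Moreover $M(u_t)\le M(u_0)+1-t$. Let $\{w_j\}$ be given by Proposition \ref{perturb} for $u_t$, $\eps$ and $\sigma$. Since $|\mu|\le1$, \eqref{goal} implies $\nu_\lambda(u_t+w_j)\ge0$. By \eqref{mass}, $u_t+w_j\in X$ for large $j$. In particular $\{w_j\}$ is bounded in $H$, so $w_j\rightharpoonup0$ in $H$ and
\[
\liminf_{j\to\infty}\E(u_t+w_j)\ge\E(u_t)+\tfrac{c_2}{10}\sigma(\Omega).
\]
As $t\to0$ we have $u_t\to u$ in $H$, while $\sigma$ does not depend on $t$. This contradicts the continuity of $\E$ at $u$ and proves the Claim.

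\medbreak
Thus $X$ contains a solution. It also contains $u_0$, which is not a solution. Being convex with more than one point, $X$ has no isolated points. A dense $G_\delta$ subset of such a compact metric space has the cardinality of the continuum, and so does $H$. This proves 1).
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

For $u\in H$, set $[u]=\|\Gamma(u)\|_*^{1/2}$. This is a norm on the subspace of $H$ where it is finite. If $h\in L^1(\Omega)$, then $|\int h\phi|^2\le\|h\|_{L^1}\int|h|\phi^2$, and therefore
\begin{equation}\label{Genergy}
\E(\G h)\le\|h\|_{L^1}\,\big\||h|\big\|_*.
\end{equation}
The proof rests on a linear estimate for $[\G h]$. For $h\ge0$ it is a counterpart, for $\Gamma$ and up to the boundary, of the theorem of Maz'ya and Verbitsky \cite{MV} that the square of the Riesz potential of a trace measure is again a trace measure.

\begin{lemma}\label{positive}
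If $h\in L^1(\Omega)$, $h\ge0$ and $\|h\|_*\le1$, then $[\G h]\lesssim1$.
\end{lemma}

\begin{proof}
By truncation and \eqref{Genergy}, we may assume that $h$ is bounded and has compact support in $\Omega$. Testing with cut-off functions, we get
\begin{equation}\label{Morrey}
\int_{B_r(z)}h\lesssim r^{N-2s}\qquad\text{if }\delta(z)>3r.
\end{equation}
Cover $\Omega$ by Whitney balls $B^i=B_{\delta(z_i)/8}(z_i)$ such that the balls $4B^i$ have bounded overlap. By \eqref{Morrey},
\begin{equation}\label{Whitney}
\int_{B^i}\delta^{2s}h\lesssim|B^i|.
\end{equation}

\medbreak\noindent\textbf{Step 1:} \textit{Decomposition of $\G h$.}
\smallbreak
Fix a nonzero radial atom $a$. Taking Fourier transforms, we see that $I=c\int_0^\infty r^{2s}(a*a)_r\,dr/r$ for some $c>0$. Let $P$ be the part of this integral over $r<1$. Then $P$ is integrable and supported in $B_2(0)$, and $I-P$ has bounded derivatives of all orders. Hence $\sL P$ is the Dirac mass at the origin minus a function $g$ with $|g(x)|\lesssim(1+|x|)^{-N-2s}$. With $d(y)=\delta(y)/8$, define
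\[
v(x)=\int_\Omega d(y)^{2s}P_{d(y)}(x-y)\,h(y)\,dy,\qquad q(x)=\int_\Omega g_{d(y)}(x-y)\,h(y)\,dy.
\]
The function $v$ has compact support in $\Omega$, $q$ is bounded, and $\sL v=h-q$. In the notation of Lemma \ref{LP},
\[
v=Sb,\qquad b(z,r)=c\,r^{2s}\int_{\{\delta>8r\}}a_r(z-y)\,h(y)\,dy.
\]
Note that $b(z,r)=0$ unless $\delta(z)>7r$, and that $|b|\lesssim r^{2s}\|h\|_\infty$. By truncation in $r$ and Fatou's lemma, the estimate of Lemma \ref{LP} holds for this $b$. Taking $w=1$ in it, we see that $v\in H$. Thus $\G h=v+p$ with $p=\G q$.

\medbreak\noindent\textbf{Step 2:} $[p]\lesssim1$.
\smallbreak
We have $\delta(y)+|x-y|\ge\max\{\delta(x),|x-y|\}$. By \eqref{Whitney}, for $x\in\Omega$,
\[
|q(x)|\lesssim\int_\Omega\frac{\delta(y)^{2s}h(y)\,dy}{(\delta(y)+|x-y|)^{N+2s}}\lesssim\int_\Omega\frac{dy}{(\delta(y)+|x-y|)^{N+2s}}\lesssim\delta(x)^{-2s}\lesssim\kappa(x).
\]
So $|p|\lesssim1$ by Lemma \ref{elem}, 5), and $\Gamma(p^2)\lesssim\Gamma(p)$. For $\phi\in\Cc(\Omega)$, we deduce from \eqref{square}, \eqref{basic} and Lemma \ref{elem}, 1) that
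\[
2\int\Gamma(p)\phi^2=2\int pq\phi^2-\E(p^2,\phi^2)\lesssim\E(\phi)+\Big(\int\Gamma(p)\phi^2\Big)^{1/2}\E(\phi)^{1/2}.
\]
This proves Step 2.

\medbreak\noindent\textbf{Step 3:} $[v]\lesssim1$.
\smallbreak
By \eqref{Morrey}, $|b|\lesssim1$. Hence, for all $x$ and $R$,
\[
\int_0^R\!\!\int_{B_R(x)}b^2\dzr\lesssim\int_{B_{2R}(x)}\min\{R,\delta\}^{2s}h\lesssim R^N.
\]
The last inequality follows from \eqref{Morrey} if $\delta(x)>6R$, and from \eqref{Whitney} otherwise.

Let $\phi\in\Cc(\Omega)$ and $F=\big(T_{\phi^2}-Cr^{-2s}\langle|\phi|\rangle_{B_r(z)}^2\big)^+$. For a suitable $C$, \eqref{point} gives $F(z,r)\lesssim\Gamma(\phi)(y)$ whenever $|z-y|<r$. By Lemmas \ref{LP} and \ref{Carleson},
\begin{equation}\label{afterC}
\int\Gamma(v)\phi^2\lesssim\E(\phi)+\sum_i\iint_{B^i\times(0,\infty)}r^{-2s}b^2\,\langle|\phi|\rangle_{B_r(z)}^2\dzr.
\end{equation}
If $z\in B^i$ and $b(z,r)\ne0$, then $B_r(z)\subset3B^i$. Let $\chi_i\in\Cc(4B^i)$ be a standard cut-off function equal to $1$ on $3B^i$, and let $h_i=h\one_{3B^i}$. By Lemma \ref{elem}, 3),
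\begin{equation}\label{hi}
\int h_i\psi^2\le\E(\chi_i\psi)\lesssim\E(\psi),\qquad\forall\ \psi\in\dot H^s.
\end{equation}
Let $\Phi_i$ be the Riesz potential of order $s$ of $|(-\Delta)^{s/2}(\chi_i\phi)|$. Then $\Phi_i\ge|\chi_i\phi|$ and $\E(\Phi_i)=\E(\chi_i\phi)$. The mean of $|x|^{s-N}$ over a ball is at most a constant times its infimum on that ball, and $\Phi_i$ inherits this property. So, with $F_i=\Phi_ih_i$, we have for $z\in B^i$
\[
|b(z,r)|\,\langle|\phi|\rangle_{B_r(z)}\lesssim r^{2s-N}\int_{B_r(z)}F_i.
\]
By Fubini's theorem, the $i$-th term of the sum in \eqref{afterC} is then
\[
\lesssim\iint_{\R^{2N}}\frac{F_i(y)F_i(y')}{|y-y'|^{N-2s}}\,dy\,dy'\lesssim\E(I*F_i).
\]
This quantity is finite, since $F_i$ is bounded and has compact support. By \eqref{hi},
\[
\E(I*F_i)=\int h_i\,\Phi_i\,(I*F_i)\lesssim\E(\Phi_i)^{1/2}\,\E(I*F_i)^{1/2},
\]
so $\E(I*F_i)\lesssim\E(\chi_i\phi)$. Finally, by Lemma \ref{elem}, 3) and \eqref{basic},
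\[
\sum_i\E(\chi_i\phi)\lesssim\int_\Omega\big(\Gamma(\phi)+\delta^{-2s}\phi^2\big)\lesssim\E(\phi).\qedhere
\]
\end{proof}

Theorem \ref{T1} allows us to remove the sign condition.

\begin{prop}\label{linear}
There is $C_4=C_4(N,s,\Omega)\ge1$ such that, for every $h\in L^1(\Omega)$ with $\|h\|_*<\infty$, the function $\G h\in H$ is well defined and $[\G h]\le C_4\|h\|_*$.
\end{prop}

\begin{proof}
We may assume that $\|h\|_*=1$, so that $\Lambda(h)\ge1$. By Theorem \ref{T1} with $\mu\equiv1$, there is $U\in H$ with $\sL U=\Gamma(U)+\frac{c_0}2h$ in $\Omega$. Testing with $\phi^2$ and using Lemma \ref{elem}, 1), we get
\[
\int\Gamma(U)\phi^2\le2\Big(\int\Gamma(U)\phi^2\Big)^{1/2}\E(\phi)^{1/2}+\frac{c_0}2\E(\phi).
\]
Hence $[U]\lesssim1$. By \eqref{Genergy} and Lemma \ref{positive}, $\G\Gamma(U)\in H$ and $[\G\Gamma(U)]\lesssim1$. The result follows since $\frac{c_0}2\G h=U-\G\Gamma(U)$.
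\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
If $\|f\|_*=0$, then $f=0$ and the result is trivial. Otherwise, we equip $Y=\{u\in H:[u]<\infty\}$ with the norm
\[
\|u\|_Y=[u]+t\,\E(u)^{1/2},
\]
where $t>0$ is so small that $\|\G f\|_Y\le2C_4\|f\|_*$. By Fatou's lemma, $Y$ is a Banach space.

For $u,v\in Y$, the function $h=\mu\Gamma(u,v)$ satisfies
\[
\big\||h|\big\|_*\le\|\mu\|_\infty[u][v],\qquad\|h\|_{L^1}\le\|\mu\|_\infty\E(u)^{1/2}\E(v)^{1/2}.
\]
Let $\mathcal Q(u,v)=\G h$. Proposition \ref{linear} and \eqref{Genergy} give, whatever the value of $t$,
\[
[\mathcal Q(u,v)]\le C_4\|\mu\|_\infty[u][v],\qquad\|\mathcal Q(u,v)\|_Y\le2C_4\|\mu\|_\infty\|u\|_Y\|v\|_Y.
\]
Set $c_1=1/(32C_4^2)$, $C_1=4C_4$ and $R=C_1\lambda\|f\|_*$, so that $C_4\|\mu\|_\infty R\le1/8$. Then $u\mapsto\lambda\G f+\mathcal Q(u,u)$ maps the closed ball of radius $R$ of $Y$ into itself and is a contraction there. Its fixed point is a weak solution with $[u]\le R$.

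If $u$ and $v$ are weak solutions with $[u],[v]\le R$, then $u-v=\mathcal Q(u+v,u-v)$. Hence $[u-v]\le\frac14[u-v]$, and $u=v$.

For the converse, note that $u$ solves \eqref{P} with $\mu\equiv-1$ and datum $f$ if and only if $-u$ solves it with $\mu\equiv1$ and datum $-f$. By Theorem \ref{T1}, both $f$ and $-f$ satisfy \eqref{semi}.
\end{proof}

\section{Further results and open problems}\label{S7}

\subsection{Further results}$ $
\begin{itemize}
\item[1)] \textit{Both existence and non-existence occur at $\lambda=\lambda^*$.} Let $s<1/2$ and $\mu\equiv1$, and let $B$ be a ball with $\overline B\subset\Omega$. Then $\one_B\in H$ and, for $t\ge0$,
\[
f=\sL\one_B-\Gamma(\one_B)-t\one_{\Omega\setminus B}
\]
belongs to $L^1(\Omega)$. The function $\one_B$ is a supersolution for $\lambda=1$, so $\lambda^*\ge1$.

Let $\mathcal P=\int_B\int_{\RN\setminus B}K(x-y)\,dy\,dx$, so that $\int_Bf=\mathcal P/2$. If $u$ is a weak solution to \eqref{P}, testing with $\one_B$ gives
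\[
\frac{\lambda\mathcal P}2\le\int_B\int_{\RN\setminus B}\Big(u(x)-u(y)-\frac12|u(x)-u(y)|^2\Big)K(x-y)\,dy\,dx\le\frac{\mathcal P}2.
\]
Hence $\lambda^*=1$. If $\lambda=1$, equality forces $u(x)-u(y)=1$ for almost all $x\in B$ and $y\notin B$, that is, $u=\one_B$. Therefore $(P_{\lambda^*})$ has exactly one solution if $t=0$, and none if $t>0$.
\medbreak
\item[2)] The proof of Theorem \ref{T1}, 1) only uses the existence of a strict supersolution, so it also applies to $\lambda=0$. Moreover, the bound $M(u_0)+1$ in the definition of $X$ can be replaced by any larger number. Thus, for $\mu\ge\mu_1>0$ and $0\le\lambda<\lambda^*$, every supersolution is a limit in $L^2(\Omega)$ of weak solutions.
\end{itemize}

\subsection{Open problems}$ $
\begin{itemize}
\item[1)] We have not characterized the data for which $(P_{\lambda^*})$ is solvable. For $s\ge1/2$ we have no example of non-existence at $\lambda^*$.
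\item[2)] Let $\mu\ge\mu_1>0$ and $f\in L^m(\Omega)$ with $m>N/2s$. H\"older continuous solutions are known to exist for small $\lambda$ \cite{AF,AFLY1}. Do they exist for all $\lambda<\lambda^*$?
\item[3)] If $\mu$ changes sign, the supersolutions need not form a convex set. Is the set of $\lambda>0$ for which \eqref{P} is solvable still an interval?
\end{itemize}

\end{document}
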